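\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[centering,hmargin=1.2in,vmargin=1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{claim}[lemma]{Claim}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\C{\mathbb{C}}
\newcommand\Q{\mathbb{Q}}
\newcommand\N{\mathbb{N}}
\newcommand\T{\mathbb{T}}
\newcommand\PP{\mathbb{P}}
\newcommand\m{\mathfrak{m}}
\newcommand\one{\mathbf{1}}
\renewcommand\L{\mathscr{L}}
\renewcommand\O{\mathscr{O}}
\newcommand\conv{\operatorname{Conv}}
\newcommand\Bs{\operatorname{Bs}}

\title[Local positivity and Cayley polytopes]{Sharp thresholds for local positivity on toric varieties and Cayley polytopes}
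\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\L$ be a $k$-jet spanned line bundle on a projective toric variety $X$ of dimension $n$. For smooth $X$, Lundman proved that the order of jet separation at the general point is exactly $k$ if and only if the polytope of $\L$ is a Cayley polytope of order $k$. We extend this characterisation to all orders below $2k$, which is the optimal range, and to Cayley polytopes of any length. We then drop smoothness. For $n\ge 2$, Lundman's characterisation holds on all normal toric varieties of dimension $n$ if and only if $k\ge\binom{n+1}{2}$. Finally we show, for all $k$ and arbitrary singularities, that a Seshadri constant smaller than $\frac{n+1}{n}k$ at the general point is the order of a Cayley structure. This bound is also sharp.
\end{abstract}

\maketitle

\section{Introduction}

Let $\L$ be an ample line bundle on a complex projective variety $X$. The positivity of $\L$ at a point $x$ can be measured by the jet maps
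\[
j_x^k:H^0(X,\L)\to H^0(X,\L\otimes\O_X/\m_x^{k+1}).
\]
The projectivised image of $j^k_x$ is the osculating space $\T^k_x(X,\L)$. One calls $\L$ \emph{$k$-jet spanned at $x$} if $j_x^k$ is onto, and \emph{$k$-jet spanned} if this holds at every point. The largest $k$ for which $j^k_x$ is onto is denoted by $s(\L,x)$. Its asymptotic counterpart is Demailly's Seshadri constant $\epsilon(X,\L;x)=\inf_C (\L\cdot C)/m_x(C)$, where $C$ runs over the irreducible curves through $x$.

Suppose that $X$ is toric and let $P$ be the polytope of $\L$. We write $s(P)$ and $\epsilon(P)$ for the values of the two invariants at the general point, and $w(P)$ for the lattice width of $P$. Then $s(P)\le\epsilon(P)\le w(P)$. Building on Perkinson's classification in dimensions two and three \cite{Perkinson}, Lundman related these numbers to the Cayley polytopes of Definition \ref{caydef}.

\begin{theorem}[\cite{Lundman}]\label{lundman}
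Let $(X,\L)$ be a smooth polarized toric variety. Then $s(\L,x)=k$ for all $x\in X$ if and only if $P\cong[P_0*P_1]^k$ and all edges of $P$ have lattice length at least $k$.
\end{theorem}

The condition on the edges says that $\L$ is $k$-jet spanned \cite{DiRocco}. So Theorem \ref{lundman} describes the smooth $k$-jet spanned embeddings for which $s(P)$ has the least possible value $k$. Our first result covers the whole range in which such a description exists.

\begin{theorem}\label{smoothTHM}
Let $(X,\L)$ be a smooth polarized toric variety with $\L$ $k$-jet spanned. Then
\[
s(P)\ge\min\{w(P),2k\},
\]
and for every positive integer $m<2k$ the following are equivalent:
\begin{enumerate}
\item $s(\L,x)=m$ at the general point.
\item $\epsilon(X,\L;x)=m$ at the general point.
\item $m$ is the smallest integer such that $P\cong[P_0*P_1]^m$ for some $P_0$ and $P_1$.
\end{enumerate}
For $m=2k$ the equivalence fails, for every $k$ and in every dimension $n\ge2$.
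\end{theorem}

Theorem \ref{lundman} is the case $m=k$, and our proof does not use it. We obtain Theorem \ref{smoothTHM} from Theorem \ref{formsTHM}, which determines the fundamental forms $\Phi_d(P)$, and so the osculating dimensions at the general point, for all $d\le 2k$. Lundman asks in \cite{Lundman} for a similar characterisation of all smooth generalised Cayley polytopes. For orders below $2k$ it is given by the base loci $\Bs\Phi_d(P)$ in the projectivised tangent space.

\begin{corollary}\label{lengthCOR}
In the setting of Theorem \ref{smoothTHM}, let $1\le m<2k$ and $r\ge1$. Then $P\cong[P_0*\cdots*P_r]^m$ for some $P_0,\dots,P_r$ if and only if $\Bs\Phi_{m+1}(P)\setminus\Bs\Phi_m(P)$ is non-empty of dimension at least $r-1$.
\end{corollary}

Our second result decides exactly when smoothness can be removed from Theorem \ref{lundman}.

\begin{theorem}\label{singTHM}
Let $(X,\L)$ be a polarized toric variety of dimension $n$, possibly singular, with $\L$ $k$-jet spanned. Assume that $k\ge\binom{n+1}{2}$. Then $s(\L,x)=k$ for all $x\in X$ if and only if $P\cong[P_0*P_1]^k$. The equivalence fails for every $n\ge2$ and every $k$ with $1\le k<\binom{n+1}{2}$.
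\end{theorem}

For Seshadri constants there is a classical result without smoothness: Ito \cite{ItoCayley} proved that $\epsilon(P)=1$ if and only if $P\cong[P_0*P_1]^1$. Lundman extended this to order $k$ for smooth polytopes with edges of length at least $k$. Our third result contains both statements, and is the singular analogue of Theorem \ref{smoothTHM}.

\begin{theorem}\label{gapTHM}
Let $P$ be any $n$-dimensional lattice polytope whose edges have lattice length at least $k$. Then
\[
s(P)\ge\min\Big\{w(P),\Big\lfloor\frac{n+1}{n}k\Big\rfloor-n\Big\}
\quad\text{and}\quad
\epsilon(P)\ge\min\Big\{w(P),\frac{n+1}{n}k\Big\}.
\]
In particular, if $s(P)=m<\lfloor\frac{n+1}{n}k\rfloor-n$ or $\epsilon(P)=m<\frac{n+1}{n}k$, then $m=w(P)$ and $P\cong[P_0*P_1]^m$. For $n\ge 2$ the factor $\frac{n+1}{n}$ is optimal in both inequalities.
\end{theorem}

For $k=1$ this says that no polarized toric $n$-fold has a Seshadri constant in the interval $(1,1+\frac1n)$ at the general point. We do not determine the best additive constant in the first inequality. Example \ref{hypersurface} shows that it cannot be smaller than $\frac{n-1}{2}$.

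Several other comparisons between these invariants are known. Ambro and Ito \cite{AmbroIto} proved that $\epsilon(P)\ge w(P)/n$. Ito \cite{ItoSurfaces} proved that $\epsilon(P)\ge\frac34w(P)$ for polygons, which gives the gap $(1,\frac32)$ when $n=2$. The same paper contains smooth polygons with $\epsilon(P)<w(P)$. On the other hand $\epsilon(P)=w(P)$ for generalized permutohedra \cite{ItoPerm}. Base points of the fundamental forms of toric varieties were studied by Laface and Ugaglia \cite{LafaceUgaglia}, who also classified the polygons with incomplete second fundamental form.

Two of our arguments have models in the literature. The boxes in Lemma \ref{boxes} are a lattice version of the segments used to bound Seshadri constants in \cite[Lemma 4.6]{AmbroIto} and \cite{ItoPerm}. Claim \ref{excess} is modelled on Landsberg's theorem \cite{Landsberg} that osculating lines at a general point of a hypersurface lie on the hypersurface if they move in a family of larger than expected dimension. We prove the version that we need directly.

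\section{Background}

\subsection{Toric geometry and Cayley polytopes}
We work over $\C$ and refer to \cite{CLS} for toric geometry. Throughout, $k$ is a positive integer, $M$ is a lattice of rank $n\ge1$ and $N$ is its dual. A \emph{polarized toric variety} $(X,\L)$ is a normal projective toric variety with an ample line bundle. It corresponds to an $n$-dimensional lattice polytope $P\subset M_\R$, and the characters $\chi^u$ with $u\in P\cap M$ form a basis of $H^0(X,\L)$.

Lengths of edges are lattice lengths. The \emph{edge directions} at a vertex are the primitive lattice vectors along the edges leaving it. The variety $X$ is smooth if and only if they form a basis of $M$ at every vertex. The \emph{lattice width} $w(P)$ is the least length of an interval $W(P)$ with $0\ne W\in N$.

\begin{definition}\label{caydef}
Let $P_0,\dots,P_r\subset\R^{n-r}$ be lattice polytopes, let $b_1,\dots,b_r$ be the standard basis of $\R^r$ and let $m$ be a positive integer. A lattice polytope isomorphic to
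\[
[P_0*\cdots*P_r]^m:=\conv\big((P_0\times0)\cup(P_1\times mb_1)\cup\dots\cup(P_r\times mb_r)\big)
\]
is a \emph{Cayley polytope of order $m$ and length $r+1$}. It is \emph{strict} if the $P_i$ can be taken to have the same normal fan.
\end{definition}

If $P$ is a smooth strict Cayley polytope of order $m$ and length $r+1$, then $X$ is a $\PP^r$-bundle and $\L$ restricts to $\O(m)$ on the fibres \cite{CD,DDP}. The next lemma appears in \cite{Lundman} for $m=k$.

\begin{lemma}\label{twolevels}
Assume that all edges of $P$ have length at least $k$. If $W\in N$ and $W(P)=[0,m]$ with $m<2k$, then $W$ takes only the values $0$ and $m$ on the vertices of $P$. In particular, if $w(P)<2k$ then $P\cong[P_0*P_1]^{w(P)}$.
\end{lemma}

\begin{proof}
At a vertex where $W$ is not extremal there is an edge along which $W$ increases and an edge along which it decreases. Each changes $W$ by at least $k$, so $m\ge2k$. For the last statement, note that a form realising the lattice width is primitive.
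\end{proof}

\subsection{Generation of jets and fundamental forms}
The set of points where $\L$ is $k$-jet spanned is the complement of the support of the cokernel of the map from $H^0(X,\L)\otimes\O_X$ to the sheaf of principal parts of order $k$. It is therefore open and torus invariant, also when $X$ is singular. Hence $s(\L,x)\le s(\L,\one)=s(P)$ for all $x$, where $\one$ is the identity of the torus.

Suppose that $0$ is a vertex of $P$, with fixpoint $x_0$, and put $\Gamma=\R_{\ge0}P\cap M$. For $u\in\Gamma$ let $o(u)$ be the largest number of non-zero elements of $\Gamma$ with sum $u$. The $\chi^u$ with $o(u)\le k$ form a basis of $\O_X/\m_{x_0}^{k+1}$. Thus
\begin{equation}\label{fixjets}
\L\text{ is $k$-jet spanned at }x_0\iff\{u\in\Gamma: o(u)\le k\}\subset P.
\end{equation}
An edge direction $e$ at $0$ has $o(ke)=k$. So if $\L$ is $k$-jet spanned, all edges of $P$ have length at least $k$. If $X$ is smooth, then $s(\L,x_0)$ is the length of the shortest edge at $0$, and the converse holds as well \cite{DiRocco}.

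To describe jets at $\one$, let $R=\bigoplus_d R_d$ be the symmetric algebra of $M_\C$. It is the ring of polynomial functions on the tangent space $N_\C$ at $\one$. In exponential coordinates a Laurent polynomial $g=\sum c_u\chi^u$ has the expansion $\sum_d g_d$, where $g_d=\frac1{d!}\sum c_uu^d\in R_d$. For $K\subset M_\R$ put
\[
\Phi_d(K)=\{g_d:\ g\text{ has exponents in }K\text{ and }g_0=\dots=g_{d-1}=0\}\subset R_d.
\]
The space $\Phi_d(P)$ is the \emph{$d$-th fundamental form} of $(X,\L)$ at the general point. The rank of $j^d_\one$ is $\sum_{i\le d}\dim\Phi_i(P)$, so $s(P)\ge d$ if and only if $\Phi_i(P)=R_i$ for all $i\le d$. Multiplying Laurent polynomials gives
\begin{equation}\label{product}
\Phi_d(K)\cdot\Phi_{d'}(K')\subset\Phi_{d+d'}(K+K').
\end{equation}
If $e_1,\dots,e_n\in M$ are linearly independent, then the functions $t_i=\chi^{e_i}-1$ are local analytic coordinates at $\one$, with initial forms $e_i$. The monomials in the $t_i$ show that
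\begin{equation}\label{simplex}
\Phi_d(d\Delta)=R_d\qquad\text{for }\Delta=\conv(0,e_1,\dots,e_n).
\end{equation}
In particular $s(P)\ge k$ whenever all edges of $P$ have length at least $k$.

\subsection{Seshadri constants and lattice width}
Since $\one$ is a smooth point of $X$, Demailly's theorem (see \cite{Demailly} and \cite[Theorem 5.1.17]{Lazarsfeld}) gives
\begin{equation}\label{limit}
\epsilon(P)=\lim_{\nu\to\infty}\frac{s(\nu P)}{\nu}.
\end{equation}
By \eqref{product} we have $s(\nu P)\ge\nu s(P)$. Together with Ito's upper bound \cite[Theorem 3.6]{ItoDegen} this yields
\begin{equation}\label{chain}
s(P)\le\epsilon(P)\le w(P).
\end{equation}
The following two examples prove the optimality statements of the introduction.

\begin{example}\label{hexagon}
Let $D$ be the hexagon with vertices $\pm(1,0),\pm(0,1),\pm(1,1)$, which is also used in \cite{Lundman}. For $n\ge2$ the polytope $P=k(D\times[0,3]^{n-2})$ is smooth, has edges of length at least $k$, and has width $2k$. The inequality in Theorem \ref{smoothTHM} and \eqref{chain} give $s(P)=\epsilon(P)=2k$. A non-zero linear form on $\R^2$ takes at least three values on the vertices of $D$. So a form in $N$ with exactly two values on the vertices of $P$ vanishes on the first factor, and its values differ by at least $3k$. Hence $P$ is not a Cayley polytope of order $2k$.
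\end{example}

\begin{example}\label{hypersurface}
Let $u_1,\dots,u_n$ be a basis of $M$, let $u_0=-u_1-\dots-u_n$ and let $S=\conv(u_0,\dots,u_n)$. We have $w(kS)=2k$, and we claim that
\begin{equation}\label{formula}
s(kS)=\max\Big\{k,\Big\lfloor\frac{n+1}{n}k-\frac{n-1}{2}\Big\rfloor\Big\}.
\end{equation}
Each $u\in M$ is uniquely of the form $\sum a_iu_i$ with $a_i\in\N$ and $\min a_i=0$, and $u\in kS$ if and only if $\sum a_i\le k$. So the sections given by $kS$ are the images of the polynomials of degree at most $k$ in $\C[M]=\C[x_0,\dots,x_n]/(x_0\cdots x_n-1)$. Thus $kS$ is the polytope of $\O(k)$ on the hypersurface $x_0\cdots x_n=z^{n+1}$ in $\PP^{n+1}$. This line bundle is $k$-jet spanned at every point, as it is on $\PP^{n+1}$.

Put $t_i=x_i-1$ and let $\sigma_1,\dots,\sigma_{n+1}$ be the elementary symmetric polynomials in $t_0,\dots,t_n$. The defining relation of $\C[M]$ is $\sigma_1+\dots+\sigma_{n+1}=0$. Set
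\[
\rho_i=\sigma_1+\dots+\sigma_i=-(\sigma_{i+1}+\dots+\sigma_{n+1})\in\C[M],\qquad 1\le i\le n.
\]
The monomials $\beta=t_0^{b_0}\cdots t_n^{b_n}$ with $0\le b_i\le i$ form a basis of $\C[t]$ over $\C[\sigma]$, and their degrees take all values from $0$ to $\binom{n+1}{2}$. Consider the products $\beta\rho_1^{a_1}\cdots\rho_n^{a_n}$ with $a\in\N^n$. Their top degree forms $\beta\sigma_1^{a_1}\cdots\sigma_n^{a_n}$ are a basis of $\C[t]/(\sigma_{n+1})$. Hence the products of degree $\delta=\deg\beta+\sum ia_i\le k$ are a basis of $H^0(\O(k))$. The initial forms of all the products at $\one$ are $\pm\beta\sigma_2^{a_1}\cdots\sigma_{n+1}^{a_n}$. They have degree $\delta+|a|$ and are a basis of $R=\C[t]/(\sigma_1)$.

It follows that $s(kS)+1$ is the least value of $\delta+|a|$ subject to $\delta\ge k+1$. For $|a|=p$ the degree $\delta$ takes all values from $p$ to $\binom{n+1}{2}+np$. So $s(kS)=k+p$ for the least $p\ge0$ with $\binom{n+1}{2}+np\ge k+1$, and this is \eqref{formula}.

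For $k<\binom{n+1}{2}$ we conclude that $s(\O(k),x)=k$ at every point, although $kS$ is not a Cayley polytope of order $k$. By \eqref{limit} we also get $\epsilon(kS)=\frac{n+1}{n}k$, which is smaller than $w(kS)$ when $n\ge2$. For $n=2$ this Seshadri constant is computed in \cite{ItoDegen}.
\end{example}

\section{Osculating spaces and smooth Cayley polytopes}

This section contains the proofs of Theorem \ref{smoothTHM} and Corollary \ref{lengthCOR}. Let $P$ be a smooth polytope with all edges of length at least $k$. We place any chosen vertex at the origin, and use its edge directions $e_1,\dots,e_n$ as a basis, with coordinates $x_1,\dots,x_n$. Let $v_i=\ell_ie_i$ be the neighbours of $0$, and put $\kappa=\min_i\ell_i\ge k$. For $I\subset\{1,\dots,n\}$ and $x\in\R^n$ we write
\[
x_I=\sum_{i\in I}x_i,\qquad\Delta_I=\conv(\{0\}\cup\{e_i:i\in I\}).
\]

Let $G_i$ be the unique facet that contains $v_i$ but not $0$. By smoothness at $v_i$ its inequality is
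\[
\ell_i+\sum_ja_{ij}x_j\ge0,\qquad a_{ij}\in\Z,\quad a_{ii}=-1.
\]
The edge directions at $v_i$ are $-e_i$ and the vectors $e_j+a_{ij}e_i$ with $j\ne i$. Hence
\begin{equation}\label{nextpoint}
(\ell_i+ka_{ij})e_i+ke_j\in P\qquad\text{for }j\neq i.
\end{equation}

\begin{definition}
Partition $\{1,\dots,n\}$ into \emph{blocks} by putting $i$ and $j$ in the same block if $G_i=G_j$. For $i$ in a block $B$, the numbers $\ell_B:=\ell_i$ and $a_{Bj}:=a_{ij}$ do not depend on $i$. The block $B$ is \emph{free} if $a_{Bj}\le0$ for all $j$.
\end{definition}

Since $a_{Bj}=-1$ for $j\in B$, a free block satisfies
\begin{equation}\label{freebound}
0\le x_B\le\ell_B\ \text{ on }P,\qquad\text{and so}\qquad w(P)\le\ell_B.
\end{equation}

\begin{lemma}\label{pairs}
Let $i\ne j$.
\begin{enumerate}
\item If $a_{ij}<0$ and $a_{ji}<0$, then $i$ and $j$ lie in the same block.
\item If $i$ and $j$ lie in different blocks and $a_{ij}<0$, then $\ell_i\ge\kappa+k$.
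\item If $i$ and $j$ lie in different blocks, then $\kappa e_i+ke_j\in P$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The inequality of $G_i$ at $v_j$ gives $\ell_i\ge|a_{ij}|\ell_j$, and likewise $\ell_j\ge|a_{ji}|\ell_i$. So both are equalities. Thus $v_j\in G_i$ and $G_i=G_j$.

(2) By (1) we have $a_{ji}\ge0$. Since $ke_i\in P$, formula \eqref{nextpoint} with $i$ and $j$ exchanged shows that $ke_i+\kappa e_j\in P$. The inequality of $G_i$ at this point gives the claim.

(3) If $a_{ij}\ge0$, the point lies between $ke_j$ and the point \eqref{nextpoint}. Otherwise it lies between $(\kappa+k)e_i$ and $ke_i+\kappa e_j$, which belong to $P$ by (2) and its proof.
\end{proof}

\begin{lemma}\label{boxes}
Let $\alpha\in\N^n$ satisfy $|\alpha|\le\kappa+k$, and $\alpha_B\le\ell_B$ for every free block $B$. Then $P$ contains a lattice translate of the box $\square_\alpha=\prod_i[0,\alpha_i]$.
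\end{lemma}

\begin{proof}
By Lemma \ref{pairs}(3), every block $B$ with complement $B^c$ satisfies
\begin{equation}\label{prism}
\kappa\Delta_B+k\Delta_{B^c}\subset P.
\end{equation}
Assume first that $\alpha_B\le\kappa$ for all blocks. Then the vector $(\alpha_B)_B$ lies in the polytope given by $0\le\xi_B\le\kappa$ and $\sum_B\xi_B\le\kappa+k$. A vertex $\xi$ of this polytope has at most two non-zero entries, one equal to $\kappa$ and the other equal to $k$. So $\sum_B\xi_B\Delta_B\subset P$ by \eqref{prism}. By convexity $\square_\alpha\subset\sum_B\alpha_B\Delta_B\subset P$.

Now assume that $\alpha_B=\kappa+p$ for some block $B$, where $1\le p\le k$. Then
\[
\square_\alpha\subset(\kappa+p)\Delta_B+(k-p)\Delta_{B^c}.
\]
If $B$ is free and $\ell_B<\kappa+k$, then $a_{Bj}=0$ for all $j\notin B$ by Lemma \ref{pairs}(2). In this case \eqref{nextpoint} gives $\ell_B\Delta_B+k\Delta_{B^c}\subset P$, and we are done since $\alpha_B\le\ell_B$.

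In the remaining cases there is a $u\in M$ with
\begin{equation}\label{longsimplex}
ku+(\kappa+k)\Delta_B\subset P.
\end{equation}
Indeed, if $\ell_B\ge\kappa+k$ we take $u=0$. If $B$ is not free we take $u=e_j$ with $a_{Bj}\ge1$ and use \eqref{nextpoint}. The convex combination of \eqref{longsimplex} and \eqref{prism} with weights $p/k$ and $1-p/k$ is
\[
pu+(\kappa+p)\Delta_B+(k-p)\Delta_{B^c}\subset P,
\]
and $pu$ is a lattice point.
\end{proof}

\begin{theorem}\label{formsTHM}
Let $d\le\kappa+k$. Then $\Phi_d(P)$ is spanned by the monomials $e^\alpha=e_1^{\alpha_1}\cdots e_n^{\alpha_n}$ of degree $d$ with $\alpha_B\le\ell_B$ for every free block $B$. In particular
\[
\dim\T^d_\one(X,\L)=\#\{\alpha\in\N^n:\ |\alpha|\le d,\ \alpha_B\le\ell_B\text{ for all free }B\}-1
\]
and $s(P)\ge\min\{w(P),\kappa+k\}$.
\end{theorem}

\begin{proof}
For such an $\alpha$, Lemma \ref{boxes} gives a $u\in M$ such that $\chi^ut_1^{\alpha_1}\cdots t_n^{\alpha_n}$ has exponents in $P$. Its initial form is $e^\alpha$. Conversely, for $u\in P\cap M$ the polynomial $\chi^u=\prod(1+t_i)^{u_i}$ only involves monomials $t^\alpha$ with $\alpha_i\le u_i$ for all $i$. By \eqref{freebound} these satisfy $\alpha_B\le\ell_B$ for all free $B$. This determines $\Phi_d(P)$. If $d\le w(P)$, the conditions on $\alpha$ are vacuous by \eqref{freebound}.
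\end{proof}

\begin{remark}
Here $\kappa=s(\L,x_0)$ for an arbitrary fixpoint $x_0$. So if $s(\L,x_0)=s(P)$ at just one fixpoint, then already $s(P)=\epsilon(P)=w(P)$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{smoothTHM}]
The inequality follows from Theorem \ref{formsTHM}, since $\kappa\ge k$. Together with \eqref{chain} it shows that if one of $s(P)$, $\epsilon(P)$ and $w(P)$ is smaller than $2k$, then all three are equal. So (1) and (2) are both equivalent to $w(P)=m$. The same is true of (3), by Lemma \ref{twolevels} and because a Cayley polytope of order $m'$ has width at most $m'$. The last assertion is Example \ref{hexagon}.
\end{proof}

It remains to relate Cayley structures of any length to blocks. In doing so we find that every smooth Cayley polytope is strict, so that $X$ is a projective bundle. This is shown in \cite{Lundman} for $n\le3$. For order one, compare the structure theorem of \cite{CD}.

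\begin{prop}\label{strict}
Assume that $P\cong[P_0*\cdots*P_r]^m$, where $m,r\ge1$ are arbitrary. Then there is a free block $B$ with $|B|\ge r$ and $\ell_B=m$. Moreover $P$ is a strict Cayley polytope of order $m$ and length $|B|+1$.
\end{prop}

\begin{proof}
Let $\pi=(\pi_1,\dots,\pi_r)$ be an affine lattice projection mapping the vertices of $P$ onto $\{0,mb_1,\dots,mb_r\}$. After a symmetry of this simplex we may assume that $\pi(0)=0$. The form $W=\sum\pi_i$ is primitive and takes only the values $0$ and $m$ on vertices. Let $I=\{i:W(e_i)>0\}$. Then $\pi(e_i)=0$ for $i\notin I$, so $|I|\ge r$.

For $i\in I$ the form $W$ is maximal at $v_i$, so $W(e_j)+a_{ij}W(e_i)\le0$ for $j\ne i$. Thus $a_{ij}\le0$ for all $j$, and $a_{ij}<0$ for $j\in I$. By Lemma \ref{pairs}(1), $I$ lies in a free block $B$. Then $W(e_i)=m/\ell_B$ for all $i\in I$. As $W$ is primitive, $W=x_I$ and $\ell_B=m$.

Suppose that $i\in I$, $j\notin I$ and $a_{ij}<0$. The edge leaving $v_i$ in the direction $e_j+a_{ij}e_i$ lies in $G_i$ and ends at a vertex with $W=0$. This vertex lies on the $x_j$-axis, so it is $v_j$, and $j\in B$. Hence the facet $G_B=G_i$ has the equation $x_B=m$.

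Let $\mathcal G$ be the set of facets containing one of the faces $P\cap\{W=0\}$ and $P\cap\{W=m\}$. The first face is cut out by the facets $x_i=0$ with $i\in I$. The second is cut out by $G_B$ and the facets $x_i=0$ with $i\in B\setminus I$. As $P$ is simple, $\mathcal G$ consists of exactly these $|B|+1$ facets. Looking at the vertices of the face $m\Delta_B$, we see that the vertex $v=0$ has two properties:
\begin{enumerate}
\item $v$ lies on all members of $\mathcal G$ but one.
\item For each $G\in\mathcal G$ some vertex not on $G$ lies on the same facets outside $\mathcal G$ as $v$.
\end{enumerate}
The set $\mathcal G$ does not depend on the chosen vertex, and the derivation of (1) and (2) used only $W$. Applying it to $W$ or $m-W$, we get (1) and (2) for every vertex $v$.

By (1), the projection $(x_i)_{i\in B}$ maps the vertices of $P$ onto those of $m\Delta_B$. Consider the fibres of $P$ over the vertices of $m\Delta_B$. The normal cone of such a fibre at a vertex $v$ is generated by the restrictions of the normals of the facets through $v$ that are not in $\mathcal G$. By (2) all these fibres have the same normal fan.
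\end{proof}

\begin{proof}[Proof of Corollary \ref{lengthCOR}]
For a block $B$ let $N_B\subset N_\C$ be given by $y(e_i)=0$ for $i\notin B$. Let $1\le d\le2k$. If $i$ and $j$ lie in different blocks, then $e_i^{\lceil d/2\rceil}e_j^{\lfloor d/2\rfloor}\in\Phi_d(P)$ by Theorem \ref{formsTHM}. So every base point lies in some $\PP(N_B)$. The same theorem now shows that $\Bs\Phi_d(P)$ is the disjoint union of the spaces $\PP(N_B)$ with $B$ free and $\ell_B<d$. The condition in the corollary therefore says that there is a free block with $\ell_B=m$ and $|B|\ge r$.

Such a block exists if $P\cong[P_0*\cdots*P_r]^m$, by Proposition \ref{strict}. Conversely, given the block, choose $I\subset B$ with $|I|=r$. By \eqref{freebound} and Lemma \ref{twolevels}, the forms $x_I$ and $x_i$, $i\in I$, take only the values $0$ and $m$ on vertices. So $(x_i)_{i\in I}$ maps the vertices of $P$ onto those of $m\Delta_I$.
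\end{proof}

\section{Osculating spaces and singular Cayley polytopes}

We now prove Theorems \ref{singTHM} and \ref{gapTHM}. Let $P$ be any $n$-dimensional lattice polytope with all edges of length at least $k$ and a vertex at the origin. Put
\[
Q=\tfrac1kP,\qquad A=Q\cap M.
\]
The set $A$ contains the edge directions at $0$. Let $e_1,\dots,e_n\in A$ be linearly independent, and let $\Delta\subset Q$ and $t_1,\dots,t_n$ be as in \eqref{simplex}. For $h=\sum h_ie_i\in M$, with $h_i\in\Q$, define forms $z^h_l\in R_l=\C[e_1,\dots,e_n]_l$ by
\[
\prod_{i=1}^n(1+e_i\tau)^{h_i}=\sum_{l\ge0}z_l^h\tau^l.
\]
Then $z^h_1=h$, and $\chi^h=\sum_lz^h_l(t_1,\dots,t_n)$ near $\one$. Hence the Laurent polynomial
\begin{equation}\label{taylor}
g^h_l=\chi^h-\sum_{i<l}z_i^h(t_1,\dots,t_n)
\end{equation}
has exponents in $\{h\}\cup(l-1)\Delta$. It vanishes to order at least $l$ at $\one$, and its term of degree $l$ is $z_l^h$.

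In both proofs we find a common zero $y\in N_\C\setminus\{0\}$ of many of these forms and turn it into a direction of small width. For any $y\ne0$ write
\begin{equation}\label{zeta}
\zeta^h(\tau):=\sum_lz^h_l(y)\tau^l=\prod_c(1+c\tau)^{W_c(h)},\qquad W_c(h)=\sum_{i:\,y(e_i)=c}h_i,
\end{equation}
where $c$ runs over the distinct non-zero numbers among $y(e_1),\dots,y(e_n)$. Let $W=\sum_cW_c$. This is a non-zero element of $N_\Q$. We need four lemmas.

\begin{lemma}\label{gaps}
Assume that at most $r$ of the numbers $W_c(h)$ are non-zero, and that the coefficients of $\tau^{l+1},\dots,\tau^{l+r}$ in $\zeta^h$ vanish. Then $\zeta^h$ is a polynomial of degree $W(h)\le l$. In particular, when $l=1$, we have $W(h)=1$ if $y(h)\ne0$ and $W(h)=0$ if $y(h)=0$.
\end{lemma}

\begin{proof}
Logarithmic differentiation gives $p\cdot(\zeta^h)'=q\cdot\zeta^h$ for polynomials $p$ and $q$ with $p(0)=1$, $\deg p\le r$ and $\deg q<r$. So each coefficient of $\zeta^h$ after the constant term is a linear combination of the $r$ preceding ones, and $\zeta^h$ is a polynomial of degree at most $l$. The residues of its logarithmic derivative show that $W_c(h)$ is the multiplicity of the root $-1/c$, and that there are no other roots. Thus the degree is $W(h)$. If $l=1$ then $\zeta^h=1+y(h)\tau$.
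\end{proof}

\begin{lemma}\label{regular}
Let $J\subset R$ be a homogeneous ideal, and let $d_1,\dots,d_n$ be positive integers such that the zero set of $J_{d_i}$ in $N_\C$ has codimension at least $i$ for every $i$. Then $J_d=R_d$ for all $d>\sum(d_i-1)$.
\end{lemma}

\begin{proof}
General elements of $J_{d_1},\dots,J_{d_n}$ form a regular sequence. The quotient of $R$ by this sequence has Hilbert series $\prod_i(1+\tau+\dots+\tau^{d_i-1})$.
\end{proof}

\begin{lemma}\label{edge}
Assume that $W$ takes only the values $0$ and $1$ on $A$. Among the edges at $0$ whose direction satisfies $W=1$, choose a shortest one, with direction $e$ and length $\ell$. Then $\ell<2k$, and $e^jR_k\subset\Phi_{k+j}(P)$ for $0\le j\le\ell-k$.
\end{lemma}

\begin{proof}
Such an edge exists since $W\ne0$. If $\ell\ge2k$, then $2e\in A$, contradicting $W(2e)=2$.

Let $G$ be a $2$-face containing the edge, and let $u$ be its other edge direction at $0$. We show that $ku+(\ell-k)e\in P$. If $W(u)=1$, then $\ell u\in P$ by the choice of $e$, and the point lies between $\ell u$ and $\ell e$.

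Let $W(u)=0$. All lattice points of the triangle $\conv(0,e,u)$ lie in $A$, so they have $W\in\{0,1\}$ and are vertices. Hence $e,u$ is a basis of the lattice in the plane of $G$. Write the other edge direction of $G$ at $\ell e$ as $pe+qu$, with integers $p$ and $q\ge1$. Then $(\ell+kp)e+kqu\in G$, so $\ell+kp\ge0$ and $p\ge-1$. Now $G$ contains both $ku$ and $(\ell+kp/q)e+ku$, and $\ell+kp/q\ge\ell-k$. So $G$ contains $ku+(\ell-k)e$.

The edge and the $2$-faces containing it span $M_\R$. We can therefore choose such vectors $u_2,\dots,u_n$ so that $\Delta'=\conv(0,e,u_2,\dots,u_n)$ has dimension $n$. Then $k\Delta'+[0,je]\subset P$, and the lemma follows from \eqref{product} and \eqref{simplex}.
\end{proof}

\begin{lemma}\label{generate}
Assume that $\L$ is $k$-jet spanned at the fixpoint of the vertex $0$. Then $e_1,\dots,e_n\in A$ can be chosen so that the set
\[
H=\{h\in M:\ h+(k-1)\Delta\subset P\}
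\]
generates $M$. Moreover $A\subset H$.
\end{lemma}

\begin{proof}
For any choice of the $e_i$ we have $A+(k-1)\Delta\subset kQ=P$, so $A\subset H$.

We use the notation of \eqref{fixjets}. Consider the forms $\lambda\in N_\R$ that are at least $1$ on the finitely many minimal generators of $\Gamma$. They form a non-empty rational polyhedron without lines. Let $\lambda$ be a vertex of it. Then $\lambda$ is rational, $o\le\lambda$ on $\Gamma$, and $\lambda(e_i)=1$ for some linearly independent $e_1,\dots,e_n\in\Gamma$. Since $o(ke_i)\le k$, we have $e_i\in A$ by \eqref{fixjets}.

The function $\delta=\lambda-o$ on $\Gamma$ is non-negative and subadditive, and its values have bounded denominators. Let $\Lambda=\sum\Z e_i$. Call $u\in\Gamma$ \emph{minimal} if it minimises $\delta$ on $\Gamma\cap(u+\Lambda)$. Every class of $M/\Lambda$ meets $\Gamma$, and so contains a minimal element $u$. Write $u$ as a sum of $o(u)$ non-zero elements of $\Gamma$. Each summand $h$ has $o(h)=1$, and $\delta(u)$ is the sum of the numbers $\delta(h)$. By subadditivity each summand is minimal, since otherwise replacing it would lower $\delta$ in the class of $u$.

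For such an $h$ and $\alpha\in\N^n$, the inequality $\delta(h+\sum\alpha_ie_i)\ge\delta(h)$ reads $o(h+\sum\alpha_ie_i)\le|\alpha|+1$. By \eqref{fixjets} this gives $h\in H$. So $H$ generates $M/\Lambda$, and it also contains the $e_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{singTHM}]
The last assertion is Example \ref{hypersurface}. If $P\cong[P_0*P_1]^k$, then $k\le s(\L,x)\le s(P)\le w(P)\le k$ for all $x$.

Conversely assume that $s(P)=k$, so that $\Phi_{k+1}(P)\ne R_{k+1}$. Choose the $e_i$ as in Lemma \ref{generate}. Define a homogeneous ideal $J$ by
\[
J_l=\{\gamma\in R_l:\ \gamma R_{k+1-l}\subset\Phi_{k+1}(P)\}\quad\text{for }l\le k+1,
\]
and $J_l=R_l$ for $l>k+1$. Let $h\in H$ and $2\le l\le k+1$. The product of $g^h_l$ with a monomial of degree $k+1-l$ in the $t_i$ has exponents in $(h+(k-1)\Delta)\cup k\Delta\subset P$. Thus $z^h_l\in J$ for all $h\in H$ and $l\ge2$.

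We have $J_{k+1}\ne R_{k+1}$ and $k+1>1+2+\dots+n$. By Lemma \ref{regular} with $d_i=i+1$, there is an $l$ with $2\le l\le n+1$ such that the zero set of $J_l$ has an irreducible component $Z$ of codimension at most $l-2$. In particular $\dim Z\ge1$. It follows that $J_i$ vanishes on $Z$ for all $i\le l$, because $J_iR_{l-i}\subset J_l$. Fix $y\in Z\setminus\{0\}$.

\begin{claim}\label{excess}
For every $h\in H$ we have $W(h)=1$ if $y(h)\ne0$, and $W(h)=0$ otherwise.
\end{claim}

\begin{proof}[Proof of Claim \ref{excess}]
On $Z$ we have $\prod(1+e_i\tau)^{h_i}\equiv1+h\tau$ modulo $\tau^{l+1}$. Taking logarithms, we see that the $l-1$ forms
\[
\varphi_p=\sum_ih_ie_i^p-h^p,\qquad2\le p\le l,
\]
vanish on $Z$. As $Z$ has codimension less than $l-1$, their differentials at $y$ are linearly dependent. Now $\partial\varphi_p/\partial e_i=ph_i(e_i^{p-1}-h^{p-1})$. So there is a non-constant polynomial $q$ in one variable, of degree at most $l-1$, such that $q(y(e_i))=q(y(h))$ whenever $h_i\ne0$. The numbers $y(e_i)$ with $h_i\ne0$ therefore take at most $l-1$ values, and at most $l-1$ of the $W_c(h)$ are non-zero. Since the coefficients of $\tau^2,\dots,\tau^l$ in $\zeta^h$ vanish, Lemma \ref{gaps} applies.
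\end{proof}

Since $H$ generates $M$, the claim shows that $W\in N$. Since $A\subset H$, it also shows that $W\ge0$ on $P$ and that Lemma \ref{edge} applies. Let $e$ and $\ell$ be as in that lemma. By the claim $y(e)\ne0$, so $e\notin J_1$. The lemma then forces $\ell=k$.

If $u$ is an edge direction at the vertex $ke$, then $e+u\in A$, and so $W(u)\le0$. Hence $W$ attains its maximum on $P$ at $ke$, and $W(P)=[0,k]$. Thus $w(P)=k$, and $P\cong[P_0*P_1]^k$ by Lemma \ref{twolevels}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gapTHM}]
It is enough to prove the bound on $s(P)$. The bound on $\epsilon(P)$ follows by applying it to $\nu P$ and using \eqref{limit}. The statement on Cayley polytopes then follows from \eqref{chain} and Lemma \ref{twolevels}, and optimality is Example \ref{hypersurface}.

Suppose that the bound fails. Since $s(P)\ge k$, there is an integer $d=k+j$ with
\[
j\ge1,\qquad d\ge(n+1)j+n^2,\qquad w(P)\ge d,\qquad\Phi_d(P)\ne R_d.
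\]
Let $e_1,\dots,e_n\in A$ be any linearly independent vectors. Let $I\subset R$ be the ideal generated by the forms $z^h_{l+1}$ with $1\le l\le n$ and $h\in lQ\cap M$. By \eqref{taylor} such a generator lies in $\Phi_{l+1}(lQ)$. Let $E$ be the set of edge directions $e$ at $0$ with $de\in P$ and $e^jR_k\subset\Phi_d(P)$.

\begin{claim}\label{zero}
The elements of $I$ and $E$ have a common zero $y\ne0$.
\end{claim}

\begin{proof}[Proof of Claim \ref{zero}]
Assume not, and let $f_1,\dots,f_p\in E$ be a basis of the span of $E$. By Lemma \ref{regular}, with $p$ degrees equal to $1$ and $n-p$ equal to $n+1$, the ideal $I+(f_1,\dots,f_p)$ contains all forms of degree greater than $n(n-p)$. Using this repeatedly, we see that $R_d$ is spanned by products
\[
F=f_1^{\alpha_1}\cdots f_p^{\alpha_p}\,\gamma_1\cdots\gamma_b\,q,
\]
where the $\gamma_i$ are among the above generators of $I$, and $q$ is a form of degree at most $n(n-p)$. We obtain a contradiction by showing that each such $F$ lies in $\Phi_d(P)$.

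If some $\alpha_i\ge j$, this holds by the definition of $E$. Otherwise $a=\sum\alpha_i\le pj\le pd/n$, so that $n(n-p)\le n^2(d-a)/d$. Comparing degrees gives
\[
(n+1)b\ge d-a-n(n-p)\ge(d-a)\frac{d-n^2}{d}\ge(d-a)\frac{(n+1)j}{d}.
\]
Hence $d-a-b\le(d-a)k/d$. We have $f_i\in\Phi_1(\frac1dP)$, $\gamma_i\in\Phi_{\deg\gamma_i}((\deg\gamma_i-1)Q)$ and $q\in\Phi_{\deg q}((\deg q)Q)$. By \eqref{product}, $F\in\Phi_d(\theta P)$ with
\[
\theta=\frac ad+\frac{d-a-b}{k}\le1.
\]
Since $0\in P$, we have $\theta P\subset P$.
\end{proof}

Fix such a $y$. Since $lQ\subset(l+1)Q$, we have the following for $1\le l\le n$:
\begin{equation}\label{vanish}
\text{if }h\in lQ\cap M,\text{ then the coefficients of }\tau^{l+1},\dots,\tau^{n+1}\text{ in }\zeta^h\text{ vanish.}
\end{equation}

\begin{claim}\label{integral}
All the forms $W_c$ lie in $N$.
\end{claim}

\begin{proof}[Proof of Claim \ref{integral}]
The lattice $M$ is generated by the $e_i$ and the non-zero $h\in M$ with all $0\le h_i<1$. For such an $h$ put $h'=\sum e_i-h$, $l=\lceil\sum h_i\rceil$ and $l'=\lceil n-\sum h_i\rceil$. Then $1\le l,l'\le n$ and $l+l'\le n+1$, while $h\in l\Delta$ and $h'\in l'\Delta$. By \eqref{vanish}, $\zeta^h$ and $\zeta^{h'}$ are congruent modulo $\tau^{n+2}$ to polynomials $q_1$ and $q_2$ of degrees at most $l$ and $l'$. Since $\zeta^h\zeta^{h'}=\prod_i(1+y(e_i)\tau)$, the polynomial $q_1q_2$ is equal to this product. So $q_1=\prod_c(1+c\tau)^{\mu_c}$ with $\mu_c\in\N$. Comparing logarithms with \eqref{zeta} gives $\sum_c(W_c(h)-\mu_c)c^i=0$ for $1\le i\le n$. By the Vandermonde determinant, $W_c(h)=\mu_c$.
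\end{proof}

Thus $W\in N$. By \eqref{vanish} and Lemma \ref{gaps}, each $h\in A$ has $W(h)=1$ if $y(h)\ne0$, and $W(h)=0$ otherwise. In particular $W\ge0$ on $P$. Let $e$ and $\ell<2k$ be as in Lemma \ref{edge}. Then $y(e)\ne0$, so $e\notin E$, and the lemma gives $\ell<d\le w(P)$. Hence $W$ is not maximal at the vertex $\ell e$, and there is an edge direction $u$ at $\ell e$ with $W(u)\ge1$. The point
\[
x=\frac\ell ke+u
\]
lies in $Q$ and has $W(x)\ge2$. Let $r$ be the number of values $c$ in \eqref{zeta}. We reach a contradiction in each of two cases.

If $r\le n-1$, take $h=2e+u=x+(2-\ell/k)e\in2Q\cap M$. By \eqref{vanish} the coefficients of $\tau^3,\dots,\tau^{n+1}$ in $\zeta^h$ vanish. Lemma \ref{gaps} gives $W(h)\le2$, whereas $W(h)\ge3$.

If $r=n$, then the $W_c$ are the coordinates with respect to $e_1,\dots,e_n$, and $W$ is their sum. They are non-negative on $A$, because $\zeta^h$ is a polynomial for $h\in A$. Hence they are non-negative on $Q$. Replace $x$ by its multiple $\sum x_ie_i\in Q$ with $\sum x_i=2$. Put $h=\sum\lceil x_i\rceil e_i$ and $l=W(h)-1$. Then $1\le l\le n$ and $h\in x+(l-1)\Delta\subset lQ$. But $\zeta^h=\prod_i(1+y(e_i)\tau)^{\lceil x_i\rceil}$ is a polynomial of degree exactly $l+1$. This contradicts \eqref{vanish} and completes the proof.
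\end{proof}

\end{document}
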